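# Crossover to a heating floor in slow interaction ramps of the Hubbard model: Frozen Fermi surface and failure of the inverse-square law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second order perturbation theory predicts that a linear ramp of the Hubbard interaction from zero to $U$ in a time $t_R$ leaves an excitation energy of order $U^2/t_R^2$ [M. Moeckel and S. Kehrein, New J. Phys. **12**, 055016 (2010)]. Here the excitation energy of the exact dynamics is determined, with rigorous error bounds that are uniform in the volume. The result holds in every finite dimension and, up to logarithms, for ramp times up to $|U|^{-3}$. The energy is the sum of the second order term and a floor $BU^4$, which depends on neither the duration nor the shape of the ramp. The coefficient $B$ is proportional to the variance of the second order self-energy on the Fermi surface. The floor arises because the Fermi surface of the driven state stays frozen while that of the ground state deforms. We prove $B>0$ for a nearest neighbor model. Whenever $B>0$, an arbitrarily slow linear ramp passes through states with excitation energy of order $1/t_R$, up to logarithms, which is far above the inverse-square prediction.

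## 1. Introduction

Correlated states of ultracold fermions can be prepared by raising the interaction in an initially free Fermi gas. A sudden switch leads to a prethermalized state with an excess energy of order $U^2$ [2]. A slower switch is expected to reduce this excess.

Moeckel and Kehrein [1] studied this crossover in second order Keldysh perturbation theory. For a linear ramp they found an excitation energy $\Delta E\sim U^2/t_R^2$, and they identified the limit $t_R\to\infty$ with the equilibrium Fermi liquid. They then applied this law to the exponentially long ramps needed for nonequilibrium BCS dynamics. Eckstein and Kollar [3] obtained the second order energy for any ramp shape. Neither calculation controls higher orders as $t_R$ grows.

Later studies used dynamical mean-field theory [4], the Gutzwiller approximation [5] and kinetic equations [6]. Rigorous many-body adiabatic theorems [7–9] assume a gap or a comparable decay of correlations, which a zero temperature metal lacks. Recent rigorous work at the kinetic time $U^{-2}$ [10] concerns time correlation functions and does not treat ramps.

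There is an old reason to doubt the extrapolation to long ramps. Kohn and Luttinger [11] observed that the adiabatic (Goldstone) series misses the ground state if the Fermi surface is not spherical. The difference consists of their anomalous terms, which cancel for isotropic spin-1/2 systems [12]. Halboth and Metzner [13] computed the corresponding deformation of the Fermi surface in the Hubbard model. These static results do not say which state a real ramp reaches, since collisions can transport particles along the Fermi surface.

In this paper we answer that question for the exact Schrödinger dynamics, on time scales well beyond $U^{-2}$. For linear ramps we prove the second order law at $t_R\ll1/|U|$, up to logarithms, and show that the Kohn–Luttinger term replaces it for slower ramps.

## 2. Hubbard model under a ramp of the interaction

Consider a periodic lattice with $L^d$ sites and a smooth, even dispersion $\xi_k$, measured from the Fermi energy. We assume that the Fermi surface $\{\xi_k=0\}$ is nonempty and that $\nabla\xi\ne0$ on it. Nesting is allowed.

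Let $|\Omega\rangle$ be the Fermi sea, $n_k\in\{0,1\}$ its occupation numbers, $\nu$ its filling per spin, and $e_k=|\xi_k|$. For a bounded real function $f$ define
$$Q_f=\sum_{k\sigma}f(k)\,(c^\dagger_{k\sigma}c_{k\sigma}-n_k).$$
The Hamiltonian is
$$H(u)=H_0+uV,\qquad H_0=Q_\xi,\qquad V=\sum_x(n_{x\uparrow}-\nu)(n_{x\downarrow}-\nu). \tag{1}$$
The state $\psi(t)$ starts from $\Omega$ and evolves under the ramp
$$u(t)=U\,r(t/t_R),\qquad r\in C^2[0,1],\quad r(0)=0,\quad r(1)=1 .$$

Expectation values are always taken per site, $\langle X\rangle_\psi=L^{-d}\langle\psi|X|\psi\rangle$. The excitation energy is
$$\Delta E=\langle H(U)\rangle_{\psi(t_R)}-E_{\rm gs},$$
where $E_{\rm gs}$ is the exact ground state energy per site at the same particle numbers.

Put $\ell=\ln(1/|U|)$. The notations $a\lesssim b$ and $a=\tilde O(b)$ mean $|a|\le C\ell^{p}b$, with $C$ and $p$ independent of $U$, $t_R$ and $L$. For operators, $\tilde O$ refers to the operator norm. The size $L$ is always larger than some $L_0(U)$.

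## 3. Excitation energy beyond second order

Two quantities enter the result. The first is the second order functional of [1,3],
$$\mathcal E(t_R)=\int_0^\infty\frac{d\omega}{\omega}\,J(\omega)\,\Big|\int_0^1r'(s)\,e^{i\omega t_Rs}ds\Big|^2. \tag{2}$$
Here $J(\omega)d\omega$ is the infinite volume limit of $\langle V\delta(\omega-H_0)V\rangle_\Omega\,d\omega$.

The second is built from the static second order self-energy
$$\Sigma(k)=-\int\frac{d^dk_1\,d^dk_2}{(2\pi)^{2d}}\;\frac{(1-n_1)(1-n_2)n_3-n_1n_2(1-n_3)}{e_1+e_2+e_3}, \tag{3}$$
where the indices refer to $k_1$, $k_2$ and $k_3=k_1+k_2-k$. Let $d\sigma=\delta(\xi_k)\,d^dk/(2\pi)^d$, and let a bar denote the average with respect to $d\sigma$. Define
$$B[s]=\int d\sigma\,(s-\bar s)^2,\qquad B=B[\Sigma]. \tag{4}$$

**Theorem.** *There are a numerical constant $c$ and a constant $U_0(\xi,r)>0$ with the following property. For $0<|U|<U_0$, all sufficiently large $L$ and $1\le t_R\le|U|^{-3}\ell^{-c}$,*
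$$\big|\Delta E-U^2\mathcal E(t_R)-BU^4\big|\le\ell^{c}\Big(\frac{|U|^3}{t_R}+|U|^7t_R\Big), \tag{5}$$
$$\Delta E\ge BU^4-\ell^c\Big(\frac{|U|^3}{t_R^2}+|U|^5+|U|^7t_R\Big). \tag{6}$$
*Suppose also that $t_R\ge1/|U|$. Then, for each fixed Lipschitz function $f$, the momentum distributions after the ramp and in any ground state satisfy*
$$L^{-d}\sum_{k\sigma}f(k)\big(N^{\rm ramp}_{k\sigma}-N^{\rm gs}_{k\sigma}\big)=2U^2\int d\sigma\,f\,(\Sigma-\bar\Sigma)+\tilde O\big(|U|^{5/2}+|U|^5t_R\big). \tag{7}$$

The proof occupies sections 4 and 5 and the appendices.

### 3.1 Moderate ramp times

For a linear ramp, (2) becomes
$$\mathcal E(t_R)=\int d\omega\,J(\omega)\,\frac{2(1-\cos\omega t_R)}{\omega^3t_R^2}.$$
Thus $U^2\mathcal E$ is the excess kinetic energy of [1]. Equation (5) establishes it for the exact dynamics as long as $|U|t_R\ell^c\ll1$.

### 3.2 Long ramp times

The state $V\Omega$ contains four excitations with three independent momenta, so $\int_0^\omega J\le C\omega^3$. The last factor in (2) is at most $C/(1+\omega^2t_R^2)$. Hence
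$$\mathcal E(t_R)\le C\,t_R^{-2}\ln(2t_R). \tag{8}$$
For every small $\delta>0$ the theorem therefore gives
$$\Delta E=BU^4+o(U^4)\qquad\text{for}\quad|U|^{-1-\delta}\le t_R\le|U|^{-3+\delta}. \tag{9}$$
If $B>0$, this exceeds $U^2/t_R^2$ by a factor of order $(Ut_R)^2$, which grows almost to $U^{-2}$. The Sommerfeld formula converts (9) into an effective temperature of order $U^2$, independent of $t_R$.

Smoothing the ramp does not help. By (6), $BU^4-o(U^4)$ is a lower bound for every fixed shape already from $t_R=|U|^{-1/2-\delta}$ on.

### 3.3 When the floor is present

The coefficient $B$ vanishes exactly when $\Sigma$ is constant on the Fermi surface. This happens in the limit of infinite dimensions, where the explicit evaluations of [1,3,4] were made. It explains why the floor does not appear there.

Appendix C proves $B>0$ for the three-dimensional nearest neighbor model at low filling, whenever the three hopping amplitudes are not all equal. For the square lattice away from half filling, the numerical results of [13] show a nonconstant $\Sigma$.

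## 4. Quasiparticle representation

The proof is unchanged under $V\to-V$, so we take $U>0$. As in [2,14], we pass to dressed fermions by a unitary transformation. The remaining interaction will be bounded in terms of
$$\varepsilon=\varepsilon(\varphi)=\langle H_0\rangle_\varphi+U^4,$$
where $\varphi$ is any normalized state. Since $H_0\ge0$, we have $\sqrt\varepsilon\ge U^2$.

### 4.1 Transformed Hamiltonian

Appendix A defines a norm $\|\cdot\|_*$ on sums of connected diagrams. It is invariant under the free time evolution and satisfies
$$\|X\|\le CL^d\|X\|_*,\quad\|[X,X']\|_*\le C\|X\|_*\|X'\|_*,\quad\|[Q_f,X]\|_*\le C\|f\|_\infty\|X\|_*, \tag{10}$$
$$\langle X\rangle_\varphi-\langle X\rangle_\Omega\lesssim\|X\|_*\sqrt\varepsilon. \tag{11}$$

Appendix B proves the following statement, in which
$$\tau_0=U^{-2},\qquad\gamma(z)=\frac{1-e^{-\tau_0z}}{z}.$$

**Proposition.** *There are anti-Hermitian operators $S_1,S_2$ that conserve both particle numbers, with $\langle S_i\rangle_\Omega=0$, $\|S_i\|_*\lesssim1$ and $S_1\Omega=-\gamma(H_0)V\Omega$. For $|u|\le CU$, the unitary $W(u)=\exp(uS_1+u^2S_2)$ satisfies*
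$$W^\dagger H(u)W=L^dE(u)+H_0+u^2Q_q+R(u)+\tilde O(U^7L^d). \tag{12}$$
*Here $E(u)$ is a number and $R(u)=\sum_{j=1}^6u^jR_j$. Moreover:*

*(i) $\langle R_j\rangle_\Omega=0$ and $\|R_j\|_*\lesssim1$. For every state and every bounded $f$,*
$$|\langle R_j\rangle_\varphi|+|\langle[R_j,Q_f]\rangle_\varphi|\lesssim U^{1-j}\varepsilon .$$

*(ii) The part of the normal ordered $R(u)$ that only creates excitations has $\|\cdot\|_*\lesssim U^3$.*

*(iii) $|q|\le C$, and $q(k)=\Sigma(k)+\tilde O(U^2)$ wherever $e_k\le CU^2$.*

### 4.2 Ground state energy

Let $\lambda\in[\frac12,2]$, $|\zeta|\le1$, and let $f$ be Lipschitz. At fixed particle numbers,
$$\min_\varphi\,\langle\lambda H_0+U^2Q_{q+\zeta f}\rangle_\varphi=-\frac{U^4}{\lambda}B[\Sigma+\zeta f]+\tilde O(U^6). \tag{13}$$

To see this, note that the minimizer fills the lowest one-particle levels. It therefore differs from $\Omega$ only in a shell $e_k\le CU^2$. In this shell replace $q+\zeta f$ by the value of $s=\Sigma+\zeta f$ at the nearest point $p$ of the Fermi surface. By (iii) and the continuity bound (C.2), the error is $\tilde O(U^6)$. The same error covers the passage to integrals and the variation of the Jacobian of the coordinates $(\xi,p)$ across the shell.

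Moving the Fermi surface to $\xi=y(p)$ then costs $2\int d\sigma\,(\lambda y^2/2+U^2sy)$, subject to $\int d\sigma\,y=0$. The minimum lies at $y=-U^2(s-\bar s)/\lambda$, which gives (13).

By (i), $\pm R(U)\le\theta(H_0+U^4L^d)$ with $\theta\lesssim U$. Applying (13) with $\lambda=1\pm\theta$ and $\zeta=0$ yields
$$E_{\rm gs}=E(U)-BU^4+\tilde O(U^5). \tag{14}$$
The term $-BU^4$ is the anomalous contribution of [11].

### 4.3 Equation of motion

Let $\varphi(t)=W(u(t))^\dagger\psi(t)$, and write $\langle\cdot\rangle_t$ for expectations in this state. Let $A(u)=iS_1+2iuS_2+O(u^2)$ be the Taylor polynomial of degree six of $iW^\dagger\partial_uW$. Set
$$G(t)=H_0+u^2Q_q+R(u)-\dot uA(u).$$

Suppose that $X(t)$ and $\partial_tX(t)$ are sums of operators $Q_f$ with bounded $f$ and of operators with $\|\cdot\|_*\lesssim1$. Then for $t\le t_R$,
$$\langle X\rangle_t-\langle X\rangle_0=\int_0^t\langle\partial_sX+i[G,X]\rangle_s\,ds+\tilde O(U^7t_R). \tag{15}$$

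To prove (15), put $S=uS_1+u^2S_2$. The commutator series of $e^{-S}Xe^{S}$, truncated after six commutators, has a remainder of norm at most $\|\mathrm{ad}_S^7X\|/7!$. By (10), conjugation with $W$ therefore agrees with its Taylor polynomial of degree six up to $\tilde O(U^7L^d)$.

Now let $\tilde X$ be the Taylor polynomial of degree six in $u$ of $W(u)XW(u)^\dagger$, with $X$ held fixed. The Schrödinger equation gives exactly
$$\frac d{dt}\langle\tilde X\rangle_\psi=\langle\partial_t\tilde X+i[H(u),\tilde X]+\dot u\,\partial_u\tilde X\rangle_\psi .$$
All three terms are polynomials in $u$ to which the preceding remark applies. After conjugation with $W$, the first two become
$$\partial_tX+i[H_0+u^2Q_q+R,X]+\tilde O(U^7L^d).$$
The third becomes $-i\dot u[A,X]+\tilde O(|\dot u|U^6L^d)$. Finally $W^\dagger\tilde XW=X+\tilde O(U^7L^d)$, and integration gives (15).

## 5. Evaluation of the excitation energy

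We abbreviate
$$m=U/t_R,\qquad\kappa=U+U^3t_R,\qquad\hat\varepsilon=\max_{t\le t_R}\varepsilon(\varphi(t)).$$
The ramp satisfies $|\dot u|\le Cm$, $\int|\ddot u|\,dt\le Cm$ and $\int|\dot u|\,dt\le CU$.

### 5.1 Frozen Fermi surface

Apply (15) to $X=Q_f$, which commutes with $H_0$ and $Q_q$. The commutator with $R$ is bounded by (i). The commutator with $A$ has zero expectation in $\Omega$, because $Q_f\Omega=0$, so it is bounded by (11). Hence
$$\langle Q_f\rangle_t\lesssim Ut_R\hat\varepsilon+U\sqrt{\hat\varepsilon}\le U^{-2}\kappa\hat\varepsilon. \tag{16}$$

Following the ground state would require a change of order $U^2$. According to (16), a state with $\hat\varepsilon\sim U^4$ needs a time of at least about $U^{-3}$ for this.

### 5.2 Work done by the ramp

Define
$$F(t)=\langle H_0+u^2Q_q+R\rangle_t,\qquad\mathcal A(t)=\langle A(u)\rangle_t .$$
Equations (12) and (14) give
$$\Delta E=F(t_R)+BU^4+\tilde O(U^5), \tag{17}$$
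while (i) and (16) give
$$F(t)=\langle H_0\rangle_t+\tilde O(\kappa\hat\varepsilon). \tag{18}$$

Next apply (15) to $X=G$. We have $\langle G\rangle_0=0$ and
$$\partial_tG=\dot u\,(2uQ_q+\partial_uR)-\ddot uA-\dot u^2\partial_uA .$$
By (16) and (i), the first term integrates to $\tilde O(\kappa\hat\varepsilon)$. By (10) and (11), $\mathcal A\lesssim\sqrt{\hat\varepsilon}$ and $\langle\partial_uA\rangle_t\lesssim\sqrt{\hat\varepsilon}+U$. The error of (15) can be absorbed because $U^7t_R\le\kappa\hat\varepsilon$. Therefore
$$F(t)=\dot u(t)\mathcal A(t)-\int_0^t\ddot u\,\mathcal A\,ds+\tilde O\big(\kappa\hat\varepsilon+mU\sqrt{\hat\varepsilon}+mU^2\big), \tag{19}$$
and in particular
$$F(t)\lesssim\kappa\hat\varepsilon+m\sqrt{\hat\varepsilon}. \tag{20}$$

Comparing (18) with (20) shows that $\hat\varepsilon\le U^4+C\ell^p(\kappa\hat\varepsilon+m\sqrt{\hat\varepsilon})$. Choose $c>p$, so that $C\ell^p\kappa\le\frac12$ for small $U$. Then
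$$\hat\varepsilon\lesssim U^4+m^2. \tag{21}$$

Since $H_0\ge0$, equations (17), (18) and (21) prove (6).

For $t_R\ge1/U$ we have $\hat\varepsilon\lesssim U^4$, so (20) gives $F\lesssim U^5+U^7t_R+U^3/t_R$. In this range $U^2\mathcal E\lesssim U^3/t_R$ by (8). Also $2U^5\le U^3/t_R+U^7t_R$. Thus (17) proves (5) for $t_R\ge1/U$.

### 5.3 Ramp times below $1/U$

Now $\sqrt{\hat\varepsilon}\lesssim m$, and the error in (19) is $\tilde O(U^3/t_R)$. It remains to find $\mathcal A$ up to $\tilde O(U^2)$. To that accuracy $\mathcal A(t)=\langle iS_1\rangle_t$.

Apply (15) to $X(s)=e^{iH_0(t-s)}\,iS_1\,e^{-iH_0(t-s)}$. The derivative $\partial_sX$ cancels the commutator with $H_0$, and two terms remain.

- The operator $[u^2Q_q+R,X]$ has $\|\cdot\|_*\lesssim U$. By (ii), its expectation in $\Omega$ is $\tilde O(U^3)$. By (11) it contributes $\tilde O(Ut_R\sqrt{\hat\varepsilon})=\tilde O(U^2)$.
- Replacing $\langle[A,X]\rangle_s$ by $\langle[iS_1,X]\rangle_\Omega$ changes the integral by $\tilde O(U\sqrt{\hat\varepsilon}+U^2)=\tilde O(U^2)$.

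Using $S_1\Omega=-\gamma(H_0)V\Omega$, we obtain for large $L$
$$\mathcal A(t)=2\int d\omega\,J(\omega)\gamma(\omega)^2\int_0^t\dot u(s)\sin\omega(t-s)\,ds+\tilde O(U^2).$$
Insert this into (19) and integrate the explicit part by parts:
$$F(t_R)=\int d\omega\,J(\omega)\,\omega\gamma(\omega)^2\Big|\int_0^{t_R}\dot u\,e^{i\omega t}dt\Big|^2+\tilde O(U^3/t_R).$$
Since $\int_0^\omega J\le C\omega^3$, replacing $\omega\gamma^2$ by $1/\omega$ costs $O(U^2\tau_0^{-2})=O(U^6)$. The main term is then $U^2\mathcal E(t_R)$. With (17), this completes the proof of (5).

### 5.4 Momentum distribution

Let $\varphi_0$ be the image of a ground state under $W(U)^\dagger$. By (12), (14), (i) and (A.3), its value of $\varepsilon$ satisfies $\varepsilon\le CU^4+CU^2\sqrt\varepsilon$. Hence $\varepsilon\le CU^4$, and
$$\langle H_0+U^2Q_q\rangle_{\varphi_0}=-BU^4+\tilde O(U^5).$$
Use $\varphi_0$ as a trial state in (13), with $\lambda=1$ and $\zeta=\pm\sqrt U$. The two resulting inequalities give
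$$\langle Q_f\rangle_{\varphi_0}=-2U^2\int d\sigma\,f\,(\Sigma-\bar\Sigma)+\tilde O(U^{5/2}).$$

For the ramp, (16) and (21) give $\langle Q_f\rangle_{t_R}\lesssim\kappa U^2$ when $t_R\ge1/U$.

Finally, $W^\dagger Q_fW-Q_f$ equals an operator with $\|\cdot\|_*\lesssim U$, up to $\tilde O(U^7L^d)$. By (11), its expectations in $\varphi_0$ and $\varphi(t_R)$ differ by $\tilde O(U^3)$. This proves (7) and completes the proof of the theorem. ∎

## 6. Consequences for very slow ramps and for nonequilibrium BCS dynamics

An initial segment of a linear ramp is itself a linear ramp to a weaker interaction. The theorem therefore constrains ramps of arbitrary length and arbitrary final interaction.

**Corollary.** *Let $B>0$ and $u(t)=\pm vt$, and take the large volume limit first. As $v\to0$, the excitation energy at the instant when $u^4=v/\ln^{c+1}(1/v)$ is*
$$\Delta E=\big(B+o(1)\big)\frac{v}{\ln^{c+1}(1/v)}. \tag{22}$$
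*In particular, for any fixed $U\ne0$ and $t_R\to\infty$, the largest excitation energy during a linear ramp is at least $(B-o(1))\,|U|/(t_R\ln^{c+1}t_R)$.*

*Proof.* The value $u$ is reached at the time $t=|u|/v=|u|^{-3}\ln^{-c-1}(1/v)$. For small $v$ we have $\ln(1/|u|)\le\ln(1/v)$, so $(u,t)$ lies in the range of the theorem. Both $u^2\mathcal E(t)$ and the error in (5) are $o(u^4)$. ∎

The ramps proposed in [1] for exciting BCS dynamics have $t_R\sim1/\Delta$, where the gap $\Delta$ is exponentially small in $1/|U|$. The second order law assigns them an excitation energy of order $U^2\Delta^2$.

If $B>0$, equation (22) shows that the system passes through states with excitation energy of order $\Delta$ times a power of $|U|$. This is exponentially larger than the condensation energy, which is of order $\Delta^2$. The second order law therefore does not describe the course of such a ramp. The corollary concerns an intermediate time, and it does not determine how much of this energy remains at the end.

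## 7. Conclusions

We have obtained the excitation energy of an interaction ramp in the Hubbard model, with controlled errors, for ramp times almost up to $|U|^{-3}$. The inverse-square law for linear ramps holds up to $t_R\sim1/|U|$. Beyond that time the energy saturates at $BU^4$, and the momentum distribution differs from that of the ground state by the missing deformation of the Fermi surface.

Three limitations remain. The statements are asymptotic in $U$, and the logarithmic powers have not been optimized. For linear ramps, (5) gives only bounds within a logarithmic factor of $t_R=1/|U|$. Finally, the end of the plateau is not located. A heuristic golden rule estimate, with scattering rate $U^2e_k^2$ at $e_k\sim U^2$, suggests $t_R\sim U^{-6}$, but we have not proved this.

## Appendix A. Bounds on connected diagrams

### A.1 Definitions

Put $a_{k\sigma}=c_{k\sigma}$ outside the Fermi sea and $a_{k\sigma}=c^\dagger_{-k\sigma}$ inside. Then $\Omega$ is the vacuum and $H_0=\sum e_ka_{k\sigma}^\dagger a_{k\sigma}$. Spin labels are suppressed from now on.

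For a multiplier $g(k)$ with $|g|\le1$ define
$$a_x(g)=L^{-d/2}\sum_kg(k)e^{ikx}a_k,\qquad\|g\|^2=L^{-d}\sum_k|g(k)|^2 .$$
Then $c_x=a_x(1-n)+a_x(n)^\dagger$, and
$$\|a_x(g)\|=\|g\|,\qquad\sum_xa_x(g)^\dagger a_x(g)=\sum_k|g(k)|^2a_k^\dagger a_k. \tag{A.1}$$

A contraction $K(x-y)=\{a_x(g),a_y(g')^\dagger\}$ has Fourier transform $g\bar g'$. It acts on $\ell^2$ with norm at most one, and $\|K\|_{\ell^2}\le\min(\|g\|,\|g'\|)$.

Regularity of the Fermi surface gives, for large $L$,
$$\#\{k:e_k\le\eta\}\le C\eta L^d\quad(\eta\ge U^2),\qquad\|e^{-\tau e/2}\|^2\le\frac C{1+\tau}\quad(\tau\le4\tau_0). \tag{A.2}$$

A *diagram* $D$ is a connected graph whose vertices have four half-lines each. Every half-line carries a multiplier. Paired half-lines form *lines*, which stand for contractions. Unpaired half-lines are *legs*, which stand for operators $a_x(g)$ or $a_x(g)^\dagger$ multiplied in a specified order. The positions of all vertices are summed over.

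The *weight* of a vertex is the product of the two largest of its four numbers $\|g\|$. The weight $w(D)$ is the product of all vertex weights.

Let $\|X\|_*$ be the infimum of $\sum_D|z_D|\,w(D)$ over all representations $X=\sum_Dz_DD$, where integrals are also allowed. The number of vertices is bounded by a fixed constant throughout this paper.

### A.2 Operator bounds

Deleting a leg $\alpha$ and fixing the position $x$ of its vertex gives an operator $D^\alpha(x)$. Deleting two legs gives an operator-valued kernel $D^{\alpha\alpha'}(x,y)$.

**Lemma.** *With a constant depending only on the number of vertices:*

*(a) $\|\sum_xf(x)D^\alpha(x)\|\le Cw(D)\|f\|_{\ell^2}$.*

*(b) $D^{\alpha\alpha'}$ has norm at most $Cw(D)$ on $\ell^2\otimes(\text{Fock space})$.*

The proof combines two known devices. One is the factorization of a graph sum into vertex operators, as in Mingo and Speicher [16]. The other is the estimate of a fermionic operator by its anticommutator, used for instance in [17].

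*Proof.* Assume (a) and (b) for fewer than $n$ vertices. We prove (b) for two classes of diagrams. The first consists of all diagrams with $n$ vertices. The second consists of two connected $n$-vertex halves joined by at least one line, with $\alpha$ in one half and $\alpha'$ in the other.

*Ordering.* Exchanging two adjacent legs produces a sign and possibly a diagram with one more line. That diagram has the same weight, the same class and fewer legs. By a second induction, on the number of legs, we may choose their order freely.

*Core and branches.* Let $v$ and $v'$ be the vertices carrying $\alpha$ and $\alpha'$. The *core* is the set of vertices on self-avoiding paths from $v$ to $v'$. If $v=v'$, it is that single vertex. Otherwise it is the biconnected block containing an auxiliary edge $vv'$.

Each connected component of the remaining vertices, called a *branch*, is attached to a single core vertex. That vertex uses at least two half-lines for core lines or deleted legs. A branch is therefore attached by one or two lines.

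Every branch has fewer than $n$ vertices. This is clear in the first class. In the second class every line between the halves lies on a self-avoiding path from $v$ to $v'$, so a branch is a proper part of one half.

Keep the legs of each branch together and sum over its positions. The induction hypothesis applies, in the form (a) for one attaching line and (b) for two. It bounds the branch by $C$ times its weight, times the norms $\|g\|$ of the attaching half-lines at the core vertex. A leg at the core vertex, or a line from that vertex to itself, is likewise bounded by the norms of its half-lines. Let $O_b(x)$ be the product of all these factors at the core vertex $b$.

*Factorization.* A biconnected graph with an edge $vv'$ can be ordered so that $v$ is first, $v'$ is last, and every other vertex has both an earlier and a later neighbor [18]. Arrange the $O_b$ in this order. Count $\alpha$ as pointing left and $\alpha'$ as pointing right. Each core vertex then has at least one half-line in each direction.

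Write each core line as a scalar product $\langle g;x|g';y\rangle$ of translates of two vectors in $\ell^2$. The vector $|g;x\rangle$ has norm $\|g\|$, and the map $\delta_x\mapsto|g;x\rangle$ is a convolution of norm at most one. For a deleted leg use the vector $\delta_x$ itself. Then $D^{\alpha\alpha'}$ is the ordered product of the operators
$$M_b=\sum_x\Big(\bigotimes_{\rm left}|g;x\rangle\Big)\Big(\bigotimes_{\rm right}\langle g;x|\Big)\otimes O_b(x),$$
each extended by the identity on the lines that bypass $b$.

Factor out the convolutions of one left and one right half-line. What remains is block diagonal in $x$. Its norm is at most $\sup_x\|O_b(x)\|$ times the norms of the other core half-lines. Thus two of the four factors $\|g\|$ survive at every core vertex, and their product is at most the vertex weight. This proves (b) for both classes.

*Proof of (a).* The operator $X=\sum_xf(x)D^\alpha(x)$ has an odd number of legs. Hence every term of $\{X,X^\dagger\}$ contains a line between the two copies. These terms belong to the second class, have weight $w(D)^2$, and are tested against $f$ on both sides. Therefore
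$$\|X\|^2\le\|\{X,X^\dagger\}\|\le Cw(D)^2\|f\|_{\ell^2}^2 .\qquad∎$$

We can now prove (10). If $D$ has legs, delete the first and the last. Then (b) gives $\|D\|\le Cw(D)L^d$. If $D$ has no legs, cut one line. The graph stays connected because all its degrees are even. Then $D$ is the trace over $\ell^2$ of an operator of norm at most $Cw(D)$, which gives the same bound.

A commutator of two diagrams is a finite sum of connected diagrams with the same half-lines, so weights multiply. A commutator with $Q_f$ multiplies one leg at a time by a function bounded by $\|f\|_\infty$. Free evolution multiplies the legs by phases. Normal ordering does not change weights.

### A.3 Bounds in terms of the energy

Let $\mathcal N=\sum_ka_k^\dagger a_k$. Splitting this sum at $e_k=\sqrt\varepsilon$ and using (A.2) gives
$$\langle\mathcal N\rangle_\varphi\le C\sqrt\varepsilon. \tag{A.3}$$

Put $\eta_j=2^jU^2$. Divide the momenta into the $O(\ell)$ shells $e_k\le\eta_0$ and $\eta_{j-1}<e_k\le\eta_j$, with indicator functions $1_j$. By (A.1) and (A.2), for every $j\ge0$,
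$$\|a_x(g1_{\le j})\|^2\le C\eta_j,\qquad\sum_x\|a_x(g1_j)\varphi\|^2\le\frac{C\varepsilon L^d}{\eta_j}. \tag{A.4}$$

Decompose a product of two annihilators according to the higher of their two shells. Let the operator in that shell act on $\varphi$ first. The factors $\eta_j$ in (A.4) cancel, and we obtain
$$\sum_x\|a_x(g)a_x(g')\varphi\|^2\lesssim\varepsilon L^d. \tag{A.5}$$

To prove (11), normal order $X$. The diagrams without legs add up to $L^d\langle X\rangle_\Omega$. For a diagram with both creators and annihilators, delete the first and last leg. Part (b) bounds its expectation by $Cw(D)\langle\mathcal N\rangle_\varphi$, and (A.3) applies.

For a diagram with annihilators only, decompose two legs into shells as above. Move the higher one to the right end and the other to the left end. By (b) and (A.4), each shell contributes at most $Cw(D)\sqrt{\eta_j}\sqrt{\varepsilon/\eta_j}$. Diagrams with creators only follow by taking adjoints. This proves (11).

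## Appendix B. Construction of the unitary transformation

Let $\Gamma_\tau$ multiply every leg of a normal ordered operator by $e^{-\tau e_k}$. Energy denominators will be written as integrals over $\tau$, as in rigorous work on the dilute Fermi gas [15].

### B.1 First order

The interaction is normal ordered. Write $V=V_{22}+V^++(V^+)^\dagger$ with $V^+=V_{40}+V_{31}$, where the indices count creators and annihilators. Define
$$S_1=-\int_0^{\tau_0}\Gamma_\tau\big(V^+-(V^+)^\dagger\big)\,d\tau .$$
By (A.2), $\|\Gamma_\tau V^+\|_*\le C/(1+\tau)$. Hence $\|S_1\|_*\lesssim1$. Also $S_1\Omega=-\gamma(H_0)V\Omega$.

Evaluating the commutator on each monomial gives
$$R_1=V+[H_0,S_1]=V_{22}+\Big(\Gamma_{\tau_0}V^++2\int_0^{\tau_0}\Gamma_\tau V_{31}^e\,d\tau+\text{h.c.}\Big), \tag{B.1}$$
where $V^e_{31}$ carries an extra factor $e_k$ on its annihilator. The three contributions are bounded as follows.

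- By (A.5) and the Cauchy–Schwarz inequality, $\langle V_{22}\rangle_\varphi\lesssim\varepsilon$.
- By (11), $\langle\Gamma_{\tau_0}V^+\rangle_\varphi\lesssim U^2\sqrt\varepsilon\le\varepsilon$.
- In $\Gamma_\tau V^e_{31}$, estimate two creators by (A.5) and the third by its norm $C(1+\tau)^{-1/2}$. For the annihilator use (A.1) and $e_k^2e^{-2\tau e_k}\le Ce_k/(1+\tau)$. This gives $\tilde O(\varepsilon/(1+\tau))$.

Thus $\langle R_1\rangle_\varphi\lesssim\varepsilon$.

Since $e_ke^{-\tau e_k}\le C/(1+\tau)$, the operator $V+R_1$ is a superposition of one-vertex diagrams whose coefficients have total absolute value $\tilde O(1)$.

### B.2 Second order

The coefficient of $u^2$ in $W^\dagger HW$ is
$$[H_0,S_2]+Y,\qquad Y=\tfrac12[V+R_1,S_1].$$
Normal order $Y$. Each term has a first vertex at $x$, taken from $V+R_1$, and a second vertex at $y$, damped by $\Gamma_\tau$. They are joined by one to four lines.

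Four lines give a constant. Three lines give a quadratic operator. It conserves momentum and both particle numbers and is spin symmetric, so it has the form $Q_q$.

Two lines give a factor $K(x-y)K'(x-y)$ whose $\ell^1$ norm is at most $C/(1+\tau)$. At fixed $y-x$, the displacement can be absorbed as a phase in the multipliers of the legs. The four-leg part of $Y$ is therefore a superposition of *one-vertex* diagrams, with total coefficient $\tilde O(1)$.

One line gives the six-leg terms. Altogether,
$$Y=\text{const}+Q_q+Y^++(Y^+)^\dagger+Y^{\rm mix},$$
where $Y^+$ contains only creators and each term of $Y^{\rm mix}$ contains both kinds of legs.

*Creation terms.* We claim that
$$\|\Gamma_{\tau'}Y^+\|_*\lesssim(1+\tau')^{-1}\qquad(\tau'\le\tau_0). \tag{B.2}$$
For four legs this follows from the one-vertex representation.

For six legs, share the factor $e^{-\tau e_k}$ of the line equally between its two half-lines. Put $s=(1+\tau)^{-1/2}$ and $s'=(1+\tau')^{-1/2}$. The first vertex has weight at most $Cs'\max(s,s')$, and the second at most $Cs\min(s,s')$. Their product is $Cs^2s'^2$, and integration over $\tau$ gives (B.2).

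Now set
$$S_2=-\int_0^{\tau_0}\Gamma_{\tau'}\big(Y^+-(Y^+)^\dagger\big)\,d\tau' .$$
Then $\|S_2\|_*\lesssim1$, and
$$R_2=Y^{\rm mix}+(\Gamma_{\tau_0}Y^++\text{h.c.}),\qquad\|\Gamma_{\tau_0}Y^+\|_*\lesssim U^2. \tag{B.3}$$

*Mixed terms.* In each term of $Y^{\rm mix}$ the vertex at $x$ has at least three legs. After taking the adjoint if necessary, two of them are annihilators. Let $\Psi_x$ be the result of applying these two to $\varphi$. By (A.3) and (A.5),
$$L^{-d}\Big(\sum_x\|a_x(g)\varphi\|^2\Big)^{1/2}\Big(\sum_x\|\Psi_x\|^2\Big)^{1/2}\lesssim\varepsilon^{3/4}. \tag{B.4}$$
This bounds the four-leg terms directly.

For a six-leg term, let $Z_y$ be the normal ordered product of the three legs at $y$. There are two cases, in which we suppress multipliers and signs.

- If the third leg at $x$ is a creator, the term is $\sum_x\langle a_x\varphi|\sum_yK(x-y)Z_y|\Psi_x\rangle$. By part (a) of the lemma, the middle operator has norm at most $C/(1+\tau)$.
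- Otherwise $Z_y=a_y^\dagger Z'_y$ with $\|Z'_y\|\le C/(1+\tau)$. The term is $\sum_y\langle a_y\varphi|Z'_y|\sum_xK(x-y)a_x\Psi_x\rangle$, and convolution with $K$ has norm at most one.

In both cases (B.4) applies with an additional factor $C/(1+\tau)$. Integrating over $\tau$, and using (11) for the rest of (B.3), we find
$$\langle R_2\rangle_\varphi\lesssim\varepsilon^{3/4}+U^2\sqrt\varepsilon\lesssim\varepsilon/U .$$

### B.3 Higher orders

For $3\le j\le6$, let $R_j$ be the coefficient of $u^j$ in $W^\dagger HW$ minus its vacuum value. By (10), $\|R_j\|_*\lesssim1$. By (11),
$$\langle R_j\rangle_\varphi\lesssim\sqrt\varepsilon\le\varepsilon/U^2 .$$
The remainder in (12) is bounded as in section 4.3.

A commutator with $Q_f$ preserves normal order and the types of all legs. All the estimates above used only upper bounds on the moduli of the multipliers. They therefore hold for $[R_j,Q_f]$ as well, which proves (i).

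Statement (ii) follows from (B.1), (B.3) and $\|R_j\|_*\lesssim1$. Normal ordering and $\Gamma_\tau$ respect conservation of both particle numbers, so $S_1$ and $S_2$ conserve them.

### B.4 The quadratic term

Triple contractions in $Y$ pair a $V_{31}$ vertex, or a $V_{40}$ vertex, with a vertex of the adjoint type. Let $k$ be the external momentum, put $\omega=e_1+e_2+e_3$ for the three lines, and let $z=\omega+e_k$. The definition of $S_1$ and (B.1) give the respective factors
$$\chi_{31}=\gamma(z)\big[1+e^{-\tau_0z}+2e_k\gamma(z)\big],\qquad\chi_{40}=\gamma(z)\big[1+e^{-\tau_0z}\big].$$
The second contribution changes sign when $a_ka_k^\dagger$ is normal ordered. Outside the Fermi sea this yields
$$q(k)=-L^{-2d}\sum_{k_1k_2}\big[(1-n_1)(1-n_2)n_3\,\chi_{31}-n_1n_2(1-n_3)\,\chi_{40}\big].$$
Inside the Fermi sea the same formula holds with $\chi_{31}$ and $\chi_{40}$ exchanged.

Both factors are at most $4\min(\tau_0,1/\omega)$, so $|q|\le C$ by (A.2). With $\eta=e_k+U^2$, both also satisfy
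$$|\chi-1/\omega|\le C\min(1/\omega,\ \eta/\omega^2).$$
At fixed $U$ the sums converge to integrals, uniformly in $k$. The set $e_1+e_2\le s$ has measure at most $Cs^2$. Hence, for large $L$, $|q(k)-\Sigma(k)|\le C\eta\ln(2+1/\eta)$. This proves (iii) and completes the proof of the proposition. ∎

## Appendix C. Properties of the self-energy $\Sigma(k)$

### C.1 Continuity

With $P_\tau=(1-n_k)e^{-\tau e_k}$ and $M_\tau=n_ke^{-\tau e_k}$, equation (3) reads
$$\Sigma=-\int_0^\infty\Phi_\tau\,d\tau,\qquad\Phi_\tau=P_\tau*P_\tau*M_\tau-M_\tau*M_\tau*P_\tau. \tag{C.1}$$
The functions $P_\tau$ and $M_\tau$ are bounded by one. Their $L^1$ norms are at most $C/(1+\tau)$, and their total variations are at most $C$. It follows that
$$|\Phi_\tau(k)-\Phi_\tau(k')|\le C\min\Big(\frac{|k-k'|}{1+\tau},\ \frac1{(1+\tau)^2}\Big),$$
and therefore
$$|\Sigma(k)-\Sigma(k')|\le C|k-k'|\ln\big(2+1/|k-k'|\big). \tag{C.2}$$

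### C.2 A nearest neighbor model with $B>0$

Let $d=3$ and $\xi_k=\sum_i2h_i(1-\cos k_i)-\mu$, with all $h_i>0$ and $h_1\ne h_2$. We show that $B>0$ for all sufficiently small $\mu>0$. The filling $\nu$ is of order $\mu^{3/2}$.

Let $k^{(i)}$ be the Fermi point on the positive $i$-th axis, so that $h_i|k^{(i)}|^2=\mu+O(\mu^2)$. We compare with the continuum dispersion $\sum_ih_ik_i^2-\mu$. After a rescaling of the axes it is rotation invariant, so each continuum expression below is constant on its Fermi surface.

*Large $\tau$.* For $s=\mu\tau\ge1$, measure momenta in units of $\sqrt\mu$. The rescaled $P_\tau$ and $M_\tau$ have $L^1$ norms $O(1/s)$ and differ from their continuum versions by $O(\mu)$ in $L^1$. The rescaled Fermi points also differ by $O(\mu)$.

As in C.1, $\Phi_\tau$ then differs from its continuum value by at most $C\mu^3\min(\mu/s,s^{-2})$. Integration over $\tau\ge1/\mu$ gives $O(\mu^3\ln(1/\mu))$.

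*Small $\tau$.* For $\tau\le1/\mu$, write $P_\tau=e^{-\tau\xi}-ne^{-\tau\xi}$. Terms with at least two factors supported in the Fermi sea involve only momenta of order $\sqrt\mu$. They are $O(\mu^3)$ and differ from their continuum values by $O(\mu^4)$. These differences integrate to $O(\mu^3)$.

The remaining term is $e^{-\tau\xi}*e^{-\tau\xi}*M_\tau$. In terms of modified Bessel functions, put
$$\tilde I(z)=e^{-z}I_0(z),\qquad\beta(z)=1-\frac{I_1(z)}{I_0(z)},\qquad\Pi(\tau)=\prod_i\tilde I(4\tau h_i)\le\frac{C}{(1+\tau)^{3/2}}.$$
We have $\tilde I'/\tilde I=-\beta$, and $z\beta(z)$ and $z^2\beta'(z)$ are bounded. For $|p|\le C\sqrt\mu$ this gives
$$\begin{aligned}(e^{-\tau\xi}*e^{-\tau\xi})(p)&=e^{-2\tau\xi_{p/2}}\prod_i\tilde I\big(4\tau h_i\cos(p_i/2)\big)\\&=e^{-2\tau\xi_{p/2}}\,\Pi(\tau)\Big[1+\frac\tau2\sum_ih_i\beta(4\tau h_i)\,p_i^2+O(\mu^2)\Big].\end{aligned}$$

Put $p=k+k'$ and integrate $k'$ over the Fermi sea with the weight $e^{\tau\xi_{k'}}$. Write the product of the two exponentials as $1+\vartheta$, where $\vartheta=O(\tau\mu)$. The integral of $\vartheta$ agrees with its continuum value up to $O(\nu\tau\mu^2)$. The product of $\vartheta$ with the quadratic term in the bracket contributes an error of the same size.

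In the quadratic term itself, the part odd in $k'$ integrates to zero. At $k=k^{(i)}$ the result is therefore a quantity independent of $i$, plus
$$\tfrac12\nu\mu\,\tau\,\Pi(\tau)\,\beta(4\tau h_i)+O\big(\nu\mu^2(1+\tau)\Pi(\tau)\big).$$
The error integrates to $O(\mu^3)$ over $\tau\le1/\mu$. Extending the integral of the main term to infinity also costs $O(\mu^3)$.

*Result.* Combining both ranges,
$$\Sigma(k^{(1)})-\Sigma(k^{(2)})=-\frac{\nu\mu}2\int_0^\infty\tau\,\Pi(\tau)\big[\beta(4\tau h_1)-\beta(4\tau h_2)\big]d\tau+O\big(\mu^3\ln(1/\mu)\big).$$
The derivative of $I_1/I_0$ is the variance of $\cos\theta$ under the weight $e^{z\cos\theta}$, so $\beta$ is strictly decreasing. The integral is thus nonzero, and the first term, of order $\mu^{5/2}$, dominates. Since $\Sigma$ is continuous and not constant on the Fermi surface, $B>0$. ∎
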